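\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}{Question}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\lra{\longrightarrow}
\def\Td{\textnormal{Td}}
\def\Ham{\textnormal{Ham}}

\title{Kobayashi's Conjecture Fails for Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A compact complex manifold without complex lines is now known to be projective, with ample canonical bundle. We show that neither conclusion survives the loss of integrability. In every real dimension $2n\geq 6$, we deform a product K\"ahler structure, through almost K\"ahler structures without complex lines, to one with $c_1\cdot[\omega]^{n-1}>0$. This cannot happen in dimension four. In all large dimensions, we find closed symplectic manifolds with $c_1\cdot[\omega]^{n-1}>0$ on which no tamed almost complex structure has a complex line. Finally, we construct closed almost complex manifolds without complex lines which are not tamed by any symplectic form.
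\end{abstract}

\tableofcontents

\section{Introduction}

A closed almost complex manifold $(X,J)$ is \textit{hyperbolic} if every $J$-holomorphic map $\C\lra X$ is constant. For integrable $J$, Kobayashi conjectured that this analytic condition determines the sign of the canonical bundle. The conjecture was recently settled, in \cite{OAI} for K\"ahler manifolds and in \cite{QT} in general; see also \cite{LSWZ}.

\begin{thm}[\cite{OAI,QT}]\label{Kobayashi_thm}
A compact hyperbolic complex manifold is projective and has ample canonical bundle.
\end{thm}

Gromov \cite{Gro00} proposed studying hyperbolicity for almost complex structures tamed by a symplectic form. Bangert \cite{Ban} had found a complex line for every tamed structure on a standard torus. Cattalani \cite{Cat} used Ahlfors currents to do the same for many products $X\times T^2$, and he asked about nilmanifolds. His question was answered by Nguyen \cite{Ngu} for the Kodaira--Thurston manifold and by Liu, Yang, and You \cite{LYY} for all invariant forms on nilmanifolds. Each of these results produces the complex lines which a symplectic version of Theorem~\ref{Kobayashi_thm} would predict. The purpose of this article is to decide whether there is such a version. We show that there is not.\\

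Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$ and $K:=-c_1(X,\omega)$ be its canonical class. We write products of cohomology classes of top degree as numbers and do not distinguish a closed form from its class in such products. If $(X,\omega)$ is K\"ahler and $K$ is ample, then
\begin{equation}\label{positivity_eq}
K^j\cdot\omega^{n-j}>0\qquad\textnormal{for } j=1,\ldots,n.
\end{equation}
These inequalities make sense on any symplectic manifold. Even the weak inequality $K\cdot\omega^{n-1}\geq 0$ is a natural thing to expect of a hyperbolic one. For a polarized projective manifold, $K\cdot\omega^{n-1}<0$ forces a rational curve through every point, by the theorem of Miyaoka and Mori \cite{MM}. A symplectic four-manifold with $K\cdot\omega<0$ is a blowup of a rational or ruled surface \cite{Liu,OO}, so it contains a $J$-holomorphic sphere for every tamed $J$.

Our first theorem shows that the weak inequality fails in every higher dimension. An \textit{almost K\"ahler structure} is a symplectic form together with a compatible almost complex structure.

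\begin{thm}\label{deformation_thm}
For every $n\geq 3$, there are a product $X$ of $n$ closed surfaces of genus at least two and a path $(\omega_s,J_s)$, $s\in[0,1]$, of almost K\"ahler structures on $X$ such that
\begin{enumerate}[label=(\alph*)]
\item $(\omega_0,J_0)$ is a product K\"ahler structure,
\item $(X,J_s)$ is hyperbolic for every $s$, and
\item $K\cdot\omega_1^{n-1}<0$.
\end{enumerate}
\end{thm}

By the preceding paragraph, the restriction $n\geq3$ is sharp. Since $\pi_2(X)=0$, no almost complex structure tamed by $\omega_1$ has a rational curve. We therefore obtain the following.

\begin{crl}\label{Mori_crl}
The symplectic analogue of the Miyaoka--Mori theorem is false in every dimension $2n\geq6$. There is a closed aspherical symplectic manifold with $K\cdot\omega^{n-1}<0$ which is deformation equivalent to a projective manifold with ample canonical bundle.
\end{crl}

In particular, the signs of the numbers in (\ref{positivity_eq}) are not deformation invariants of minimal symplectic six-manifolds. Li and Ruan \cite{LR} proposed using these signs to define a Kodaira dimension.\\

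Theorem~\ref{deformation_thm} concerns particular almost complex structures. One might hope to rescue (\ref{positivity_eq}) by assuming that \textit{every} tamed structure is hyperbolic, which is a property of $\omega$ alone. The standard way to guarantee this is the following condition from \cite{Gro91}.

\begin{dfn}\label{hyperbolic_form_dfn}
A closed $2$-form on a closed manifold is \textit{hyperbolic} if its lift to the universal cover has a bounded primitive.
\end{dfn}

Gromov \cite{Gro91} proved that a K\"ahler manifold of complex dimension $n$ with a hyperbolic K\"ahler form is of general type, and that its Todd genus satisfies $(-1)^n\Td(X)>0$. Our second theorem shows that, for symplectic forms, this inequality and all of the inequalities in (\ref{positivity_eq}) can be reversed at once.

\begin{thm}\label{reversal_thm}
For every sufficiently large $n$, there is a closed aspherical $2n$-manifold $X$ with a hyperbolic symplectic form $\omega$ such that
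$$K^j\cdot\omega^{n-j}<0\quad\textnormal{for } j=1,\ldots,n\qquad\textnormal{and}\qquad(-1)^n\Td(X)<0.$$
Every almost complex structure tamed by $\omega$ is hyperbolic.
\end{thm}

Our last theorem concerns the other conclusion of Theorem~\ref{Kobayashi_thm}. The weakest analogue of projectivity for an almost complex structure is the existence of a taming symplectic form.

\begin{thm}\label{untamed_thm}
For every $n\geq3$, there is a closed hyperbolic almost complex $2n$-manifold containing two embedded pseudoholomorphic curves whose homology classes add up to zero. In particular, its almost complex structure is not tamed by any symplectic form.
\end{thm}

\begin{rmk}
Cattalani \cite{Cat} showed that the moduli spaces of curves of fixed genus and homology class are compact whenever no Ahlfors current is null-homologous. A hyperbolic manifold has no Ahlfors currents, by Duval's theorem \cite{Duv}. Theorem~\ref{untamed_thm} thus shows that this compactness criterion applies to structures for which no taming form is available.
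\end{rmk}

The mechanism behind Theorems~\ref{deformation_thm} and~\ref{reversal_thm} is the following. The total space of a surface bundle usually becomes symplectic only after the base is given a large area. If the bundle is flat with area-preserving holonomy, then the area of the base can be arbitrarily small. The sign of $K\cdot\omega^{n-1}$ is then decided by the degree of $K$ along the horizontal leaves. The base contributes positively to this degree, while the vertical tangent bundle can contribute with either sign. In Theorem~\ref{reversal_thm}, we overcome the base by using many copies of the fiber. In Theorem~\ref{deformation_thm}, we cancel the contribution of the base instead, by concentrating its symplectic form along a curve on which its canonical class vanishes.

The tools are not new. The flat bundles are produced by the stabilization argument of Kotschick and Morita \cite{KM05,KM07}, and the concentration is the inflation procedure of Lalonde and McDuff \cite{LM}. Making a Lagrangian surface symplectic by a change of the form goes back to Gompf \cite{Gom}. To our knowledge, the consequences drawn here have not been noticed before.\\

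Our examples all contain curves on which $K$ is positive, so they say nothing about the case $K=0$. We have not been able to decide that case, even in dimension four.

\begin{ques}
Is there a closed symplectic manifold with $c_1=0$ which tames a hyperbolic almost complex structure? In particular, does every tamed almost complex structure on a K3 surface have a complex line?
\end{ques}

\begin{ques}
Is there a hyperbolic symplectic form with $K\cdot\omega^2<0$ on a closed six-manifold?
\end{ques}

Theorem~\ref{deformation_thm} is proved in Section~\ref{deformation_sec}, Theorem~\ref{reversal_thm} in Section~\ref{reversal_sec}, and Theorem~\ref{untamed_thm} in Section~\ref{untamed_sec}.

\section{Deforming a product of surfaces}\label{deformation_sec}

This section proves Theorem~\ref{deformation_thm}. Section~\ref{criteria_sec} records two ways to verify hyperbolicity. Section~\ref{flat_sec} constructs flat bundles in prescribed cohomology classes. Section~\ref{inflation_sec} constructs a four-dimensional base, and Section~\ref{assembly_sec} combines the two constructions. Surfaces are closed, connected, and oriented unless a boundary is mentioned. Cohomology has real coefficients.

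\subsection{Criteria for hyperbolicity}\label{criteria_sec}

The condition in Definition~\ref{hyperbolic_form_dfn} depends only on the cohomology class. It is preserved by linear combinations and by pullbacks under maps of closed manifolds. Every $2$-form on a surface of genus at least two is hyperbolic, because the area form of the upper half-plane is $d(dx/y)$. The next lemma is standard.

\begin{lmm}\label{criteria_lmm}
Let $(X,J)$ be a closed almost complex manifold. It is hyperbolic if either of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item\label{form_item} $J$ is tamed by a hyperbolic symplectic form.
\item\label{fibration_item} There is a pseudoholomorphic submersion from $X$ to a hyperbolic almost complex manifold, and all of its fibers are hyperbolic.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $u:\C\lra X$ be $J$-holomorphic. In case~\ref{fibration_item}, its projection is constant. Thus $u$ lies in a fiber and is constant.

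In case~\ref{form_item}, fix a $J$-invariant metric. Let $A(r)$ be the area of the restriction of $u$ to the disk of radius $r$ and $\ell(r)$ be the length of its boundary. Lifting $u$ to the universal cover and applying Stokes' theorem gives $A(r)\leq C\ell(r)$, with $C$ independent of $r$. The Cauchy--Schwarz inequality gives $\ell(r)^2\leq2\pi rA'(r)$. If $A(r_0)>0$, then
$$\frac1{A(r_0)}\geq\int_{r_0}^R\frac{A'(r)}{A(r)^2}\,dr\geq\frac{\log(R/r_0)}{2\pi C^2}\qquad\forall R>r_0,$$
which is impossible. Therefore, $u$ is constant.
\end{proof}

\subsection{Flat forms}\label{flat_sec}

Let $E\lra S$ be an oriented bundle over a surface, whose fiber $F$ is a surface of genus at least two. We denote by $f\in H^2(E)$ the pullback of the class of total area one on $S$. We denote by $\kappa\in H^2(E)$ the negative of the Euler class of the vertical tangent bundle, and we set
$$k:=\kappa\cdot f=2\,\textnormal{genus}(F)-2\geq 2.$$

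\begin{dfn}
A \textit{flat form} on $E$ is a closed $2$-form $\nu$ which is positive on the fibers and satisfies $\nu\wedge\nu=0$.
\end{dfn}

The kernel of a flat form is an integrable complement to the vertical tangent bundle, and its holonomy preserves the area of the fibers. Conversely, the suspension of an area-preserving action of $\pi_1(S)$ on $F$ carries a flat form.

The following proposition is obtained by the method of \cite{KM05}. We include a proof because we need to control the cohomology class. It uses three classical facts.
\begin{enumerate}[label=(\roman*)]
\item\label{Thurston_item} Every class $v\in H^2(E)$ with $v\cdot f>0$ contains a closed form which is positive on the fibers. The orthogonal complement of the fibers with respect to such a form is a connection whose holonomy around contractible loops is Hamiltonian \cite[Chapter~6]{MS}.
\item\label{Banyaga_item} Every element of the Hamiltonian group $\Ham(F)$ is a product of commutators in $\Ham(F)$ \cite{Bany}.
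\item\label{EE_item} The identity component of the diffeomorphism group of $F$ is contractible \cite{EE}.
\end{enumerate}

\begin{prp}\label{flat_prp}
Suppose $S$ has positive genus and $v\in H^2(E)$ satisfies $v\cdot f>0$ and $v^2=0$. Then there are a surface $\Sigma$ of genus at least two and a map $q:\Sigma\lra S$ of degree one such that the pullback of $v$ to $q^*E$ is represented by a flat form.
\end{prp}

\begin{proof}
Take a form $\nu_0$ in the class $v$ as in~\ref{Thurston_item}. Write $S=S_0\cup D$, where $D$ is a disk and $S_0$ is a disk with bands attached. There is a smooth map $\varphi:S\lra S$, homotopic to the identity, whose differential has rank at most one near $S_0$. To obtain it, collapse the central disk of a slightly larger copy of $S_0$ to a point and each band onto a loop, and then extend the homotopy over $S$.

Replace $(E,\nu_0)$ by its pullback under $\varphi$. This changes neither the isomorphism type of the bundle nor the class $v$. Over a neighborhood of $S_0$, the form $\nu_0$ is now a pullback by a map of rank at most three, so it is flat there. By~\ref{Thurston_item}, its holonomy $h$ around $\partial D$ is Hamiltonian.\\

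By~\ref{Banyaga_item}, we can write $h=[a_1,b_1]\cdots[a_r,b_r]$ with $a_i,b_i\in\Ham(F)$ and $r\geq1$. Let $P$ be a surface of genus $r$ with one boundary component. The diffeomorphisms $a_i,b_i$ define a bundle $E_P\lra P$ with a flat form whose boundary holonomy is $h$. Over a collar of the boundary, a flat form is determined up to isomorphism by its holonomy. We can therefore glue $E_P$ to $E|_{S_0}$. The result is a bundle $E'$ over $\Sigma:=S_0\cup P$ with a flat form $\nu$. Let $q:\Sigma\lra S$ be the identity on $S_0$ and map $P$ to $D$.

The surface $P$ retracts onto a wedge of circles with holonomies $a_i,b_i$. A Hamiltonian isotopy from the identity to one of these maps trivializes the bundle over the corresponding circle. In this trivialization, $\nu$ differs from the area form of $F$ by an exact form $\pm d(H\,dt)$, and we may take $H$ to vanish near the base fiber. Hence there is a trivialization $E_P\cong P\times F$ in which $[\nu]$ is pulled back from $F$. By~\ref{EE_item}, we can adjust it in a collar so that it agrees over $\partial P=\partial D$ with a trivialization of $E|_D$. This identifies $E'$ with $q^*E$.\\

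The class $[\nu]-q^*v$ vanishes over $S_0$ and over $P$. By the Mayer--Vietoris sequence, it is the coboundary of an element of
$$H^1(\partial P\times F)=H^1(\partial P)\oplus H^1(F).$$
The second summand extends over $P\times F$ and so has zero coboundary. The coboundaries of the first are the multiples of $f$. Thus $[\nu]=q^*v+cf$ for some $c\in\R$. Since $q$ has degree one,
$$0=\nu^2=v^2+2c\,(v\cdot f)=2c\,(v\cdot f).$$
Therefore, $c=0$.
\end{proof}

\begin{crl}\label{product_flat_crl}
Let $F$ be a surface of genus at least two. There are a surface $\Sigma$ of genus at least two and a flat form $\nu$ on the trivial bundle $\Sigma\times F\lra\Sigma$ such that
$$\nu\cdot f=1\qquad\textnormal{and}\qquad\kappa\cdot\nu=-k.$$
\end{crl}

\begin{proof}
Let $E=T^2\times F$ and let $\omega_F$ be an area form of total area one on $F$, so that $\kappa=k[\omega_F]$. Choose $x,y\in H^1(T^2)$ and $x',y'\in H^1(F)$ with $x\cdot y=1$ and $x'\cdot y'=-1$. The class $\gamma:=xx'+yy'$ satisfies
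$$\gamma^2=-2(x\cdot y)(x'\cdot y')=2\qquad\textnormal{and}\qquad\gamma\cdot f=\gamma\cdot\omega_F=0.$$
Hence $v:=[\omega_F]+\gamma-f$ satisfies $v\cdot f=1$, $v^2=0$, and $\kappa\cdot v=-k$. Apply Proposition~\ref{flat_prp}. Pulling back by a map of degree one preserves these numbers and the triviality of the bundle.
\end{proof}

\subsection{Inflating the diagonal}\label{inflation_sec}

Let $\Sigma$ be a surface of genus $g\geq2$, with a complex structure $j$ and an area form $\sigma$ of total area one. Set $e:=2g-2$. Let $B:=\Sigma\times\Sigma$ and let $\sigma_1,\sigma_2$ be the two pullbacks of $\sigma$. We equip $B$ with the K\"ahler structure
$$\beta:=2\sigma_1-\sigma_2,\qquad I_0:=j\oplus(-j).$$
The induced orientation is the opposite of the product orientation. Thus
\begin{equation}\label{base_eq}
\sigma_1\cdot\sigma_2=-1\qquad\textnormal{and}\qquad K_B=e\,[\sigma_1-\sigma_2].
\end{equation}
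The form $\beta$ is hyperbolic. Let $L\subset B$ be the diagonal, oriented like $\Sigma$. Since $\beta|_L=\sigma$, it is a symplectic surface. Its self-intersection number is $-\chi(\Sigma)=e$, and $K_B\cdot L=0$.

\begin{lmm}\label{inflation_lmm}
There are a $\beta$-compatible almost complex structure $I_1$ on $B$ and a closed $2$-form $\eta$ Poincar\'e dual to $L$ such that $L$ is $I_1$-holomorphic and $I_1$ is compatible with
$$\beta_t:=\beta+t\eta\qquad\forall t\geq0.$$
Furthermore,
\begin{equation}\label{inflation_eq}
K_B\cdot\beta_t=3e,\qquad\sigma_1\cdot\beta_t=1+t,\qquad\beta_t^2=4+2t+et^2.
\end{equation}
\end{lmm}

\begin{proof}
Let $p:N\lra L$ be a Hermitian line bundle of degree $e$ and let $\rho:=\pi|w|^2$ for $w\in N$. Choose a unitary connection whose angular form $\alpha$, normalized to have integral one on the circles, satisfies $d\alpha=-e\,p^*\sigma$. By the symplectic neighborhood theorem, a neighborhood of $L$ in $(B,\beta)$ is identified with $\{\rho<\rho_0\}\subset N$, for some $\rho_0<1/e$, equipped with the form
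$$p^*\sigma+d(\rho\alpha)=(1-e\rho)\,p^*\sigma+d\rho\wedge\alpha.$$
On this set, take the almost complex structure which is standard on the fibers and is the lift of $j$ on the horizontal planes. It is compatible with $\beta$ and makes $L$ holomorphic. Extend it from $\{\rho\leq\rho_0/2\}$ to a $\beta$-compatible structure $I_1$ on $B$.

Let $\chi:[0,\rho_0)\lra[-1,0]$ be a smooth nondecreasing function which equals $-1$ near $0$ and vanishes for $\rho\geq\rho_0/2$. Define
$$\eta:=d\big(\chi(\rho)\alpha\big)=\chi'(\rho)\,d\rho\wedge\alpha-e\,\chi(\rho)\,p^*\sigma.$$
This form equals $e\,p^*\sigma$ near $L$, so it extends to a smooth closed form on $B$ supported in $\{\rho\leq\rho_0/2\}$. Its integral over each fiber is one, so it is Poincar\'e dual to $L$. Both terms on the right are $I_1$-invariant and nonnegative on complex lines. Therefore, $I_1$ is compatible with $\beta_t$ for all $t\geq0$.

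By (\ref{base_eq}), $K_B\cdot\beta=3e$, $\sigma_1\cdot\beta=1$, and $\beta^2=4$. Along with $K_B\cdot L=0$, $\sigma_1\cdot L=\beta\cdot L=1$, and $L\cdot L=e$, this gives (\ref{inflation_eq}).
\end{proof}

The point of (\ref{inflation_eq}) is that $\sigma_1\cdot\beta_t$ grows with $t$ while $K_B\cdot\beta_t$ does not.

\begin{rmk}
The structure $I_1$ is hyperbolic by Lemma~\ref{criteria_lmm}\ref{form_item}, and it has a holomorphic curve $L$ with $K_B\cdot L=0$. Hence positivity of the canonical class on curves already fails in dimension four.
\end{rmk}

\subsection{Changing the sign}\label{assembly_sec}

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{deformation_thm}}}}]
We begin with $n=3$. Let $F$, $\Sigma$, and $\nu$ be as in Corollary~\ref{product_flat_crl}. Fix a complex structure $j_F$ and an area form $\omega_F$ on $F$. Let $B=\Sigma\times\Sigma$ be as in Section~\ref{inflation_sec} and let
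$$X:=B\times F.$$
We pull back forms and classes on $\Sigma\times F$ to $X$ using the first factor of $B$.

Suppose $\mu$ is a $2$-form on $\Sigma\times F$ which is positive on the fibers. The $\mu$-orthogonal complement $H_\mu\subset TX$ of $TF$ projects isomorphically to $TB$. Given an almost complex structure $I$ on $B$, define $J(\mu,I)$ to be $j_F$ on $TF$ and the lift of $I$ on $H_\mu$. The projection $X\lra B$ is then pseudoholomorphic, with hyperbolic fibers. By Lemma~\ref{criteria_lmm}, $J(\mu,I)$ is hyperbolic whenever $I$ is compatible with $\beta$. Every almost complex structure in our path will be of this kind. The path has three stages.\\

First, let $\mu_r:=(1-r)\omega_F+r\nu$ for $r\in[0,1]$. These forms are closed and positive on the fibers. The restriction of $\mu_r$ to $H_{\mu_r}$ is $c_r\sigma_1$, for a function $c_r$ which is bounded uniformly in $r$. Fix $\lambda>0$ such that $2\lambda+c_r>0$ everywhere. The splitting $TX=H_{\mu_r}\oplus TF$ is orthogonal for the closed form $\mu_r+\lambda\beta$, whose restriction to $H_{\mu_r}$ is
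$$(2\lambda+c_r)\sigma_1-\lambda\sigma_2.$$
Thus $\big(\mu_r+\lambda\beta,\,J(\mu_r,I_0)\big)$ is a path of almost K\"ahler structures. At $r=0$, it is a product K\"ahler structure.

Since $\nu$ is flat, it vanishes on $H_\nu$. Consequently, if $I$ is compatible with a symplectic form $\beta'$ on $B$, then $J(\nu,I)$ is compatible with $\nu+\varepsilon\beta'$ for \textit{every} $\varepsilon>0$. In the second stage, we keep the form $\nu+\lambda\beta$ fixed and move $I_0$ to $I_1$ through $\beta$-compatible structures. In the third stage, we keep $J(\nu,I_1)$ fixed and vary the form in the connected family
$$\omega_{t,\varepsilon}:=\nu+\varepsilon\beta_t,\qquad t\geq0,\quad\varepsilon>0.$$
All of these forms are compatible with $J(\nu,I_1)$, by Lemma~\ref{inflation_lmm}.\\

It remains to find a form in this family with $K\cdot\omega_{t,\varepsilon}^2<0$. The splitting of $TX$ gives $K=\kappa+K_B$, and flatness gives
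$$\omega_{t,\varepsilon}^2=2\varepsilon\,\nu\wedge\beta_t+\varepsilon^2\beta_t^2.$$
We integrate over $F$ first. By Corollary~\ref{product_flat_crl}, the fiber integrals of $\nu$, $\kappa$, and $\kappa\nu$ are $1$, $k$, and $-k[\sigma_1]$, respectively. Also, $K_B\beta_t^2=0$ for degree reasons. Using (\ref{inflation_eq}), we obtain
\begin{equation}\label{sign_eq}
\begin{split}
K\cdot\omega_{t,\varepsilon}^2&=2\varepsilon\big(K_B\cdot\beta_t-k\,\sigma_1\cdot\beta_t\big)+\varepsilon^2k\,\beta_t^2\\
&=2\varepsilon\big(3e-k(1+t)\big)+\varepsilon^2k\,(4+2t+et^2).
\end{split}
\end{equation}
For $t=3e$, the coefficient of $\varepsilon$ is negative. Hence (\ref{sign_eq}) is negative for small $\varepsilon$. This proves the theorem for $n=3$.\\

Suppose the theorem holds for a manifold $X$ of dimension $2n$. Multiply the whole path by a fixed K\"ahler surface $(Y,\omega_Y)$ of real dimension two, genus two, and area $A$. Hyperbolicity is preserved, and
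$$K_{X\times Y}\cdot(\omega_1+\omega_Y)^n=nA\,K_X\cdot\omega_1^{n-1}+2\,\omega_1^n.$$
This is negative for large $A$. The theorem follows by induction.
\end{proof}

\section{Hyperbolic forms with negative canonical degree}\label{reversal_sec}

This section proves Theorem~\ref{reversal_thm}. The forms of Section~\ref{deformation_sec} are not suitable, because the class $\gamma$ in Corollary~\ref{product_flat_crl} is nonzero on some tori. We will use only combinations of the classes $\kappa$ and $f$. This requires a bundle with nonzero signature.

\begin{lmm}\label{kappa_lmm}
Let $E\lra\Sigma$ be an oriented surface bundle whose base and fiber have genus at least two. Then the classes $\kappa$ and $f$ are hyperbolic.
\end{lmm}

\begin{proof}
The class $f$ is pulled back from $\Sigma$. The class $\kappa$ is represented by a bounded singular cocycle, by a theorem of Morita \cite{Mor}. Indeed, up to sign it is the Euler class of the action of $\pi_1(E)$ on the circle at infinity of the fiber. A class represented by a bounded cocycle is hyperbolic; see \cite{Gro91} and \cite{Ked}.
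\end{proof}

\begin{lmm}\label{signature_lmm}
There are an oriented surface bundle $E\lra\Sigma$, with base and fiber of genus at least two, a number $a>0$, and a flat form $\nu$ on $E$ such that
$$[\nu]=\kappa+af\qquad\textnormal{and}\qquad\kappa^2=-2ak.$$
\end{lmm}

\begin{proof}
Atiyah \cite{Ati} and Kodaira \cite{Kod} constructed surface bundles of nonzero signature with base and fiber of genus at least two. After reversing the orientation of the base if necessary, the signature is negative. The first Pontryagin class of the total space is $\kappa^2$, so $\kappa^2<0$ by the signature theorem. Let $a:=-\kappa^2/2k$. The class $v:=\kappa+af$ satisfies $v\cdot f=k>0$ and $v^2=0$. Apply Proposition~\ref{flat_prp}. The classes $\kappa$ and $f$ pull back to the corresponding classes of the new bundle, and $\kappa^2$ is unchanged.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{reversal_thm}}}}]
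Fix $E\lra\Sigma$, $a$, and $\nu$ as in Lemma~\ref{signature_lmm}. Let $g$ be the genus of $\Sigma$ and $\sigma$ be an area form of total area one on it. Let $m:=n-1$ and assume that
\begin{equation}\label{large_eq}
ma>3(g-1).
\end{equation}
Let $X$ be the fiber product of $m$ copies of $E$ over $\Sigma$. It is a bundle over $\Sigma$ with fiber $F^m$, so it is a closed aspherical $2n$-manifold. Denote the pullbacks of $\nu$ and $\kappa$ from the $i$-th copy by $\nu_i$ and $\kappa_i$, and set
$$V:=\nu_1+\cdots+\nu_m,\qquad\omega:=V+\varepsilon\sigma,\qquad\varepsilon>0.$$

The flat connection on $E$ splits $TX$ into $m$ vertical plane fields and a horizontal one. The form $\nu_i$ is an area form on the $i$-th vertical plane field and has the other summands in its kernel. The form $\sigma$ has the same property for the horizontal plane field. Therefore, $\omega$ is symplectic for every $\varepsilon>0$, and $TX$ is a sum of $n$ complex line bundles for a compatible almost complex structure. The class of $\omega$ is
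$$\kappa_1+\cdots+\kappa_m+(ma+\varepsilon)f.$$
It is hyperbolic by Lemma~\ref{kappa_lmm}. By Lemma~\ref{criteria_lmm}\ref{form_item}, every almost complex structure tamed by $\omega$ is hyperbolic.\\

The splitting of $TX$ gives
$$K=\kappa_1+\cdots+\kappa_m+(2g-2)f=[V]-bf,\qquad b:=ma-(2g-2).$$
By (\ref{large_eq}), $b>0$. Since $\nu_i^2=0$ for each $i$, we have $V^{m+1}=0$ and $V^m\cdot f=m!\,k^m$. As $f^2=0$, it follows that
$$K^j\cdot\omega^{n-j}=(V-bf)^j\cdot(V+\varepsilon f)^{n-j}=m!\,k^m\big((n-j)\varepsilon-jb\big).$$
If $\varepsilon<b/m$, this is negative for every $j=1,\ldots,n$.\\

Finally, we compute the Todd genus. The Todd class of the vertical tangent bundle of $E$ is $1-\kappa/2+\kappa^2/12$. Its fiber integral is
$$-\frac k2+\frac{\kappa^2}{12}\,[\sigma]=-\frac k2\Big(1+\frac a3\,[\sigma]\Big)\in H^*(\Sigma).$$
The Todd class of $\Sigma$ is $1-(g-1)[\sigma]$. On a fiber product, the fiber integral of a product of classes from the separate factors is the product of their fiber integrals. Hence
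$$\Td(X)=\int_\Sigma\big(1-(g-1)\sigma\big)\Big(-\frac k2\Big)^m\Big(1+\frac a3\,\sigma\Big)^m=\Big(-\frac k2\Big)^m\Big(\frac{ma}3-(g-1)\Big).$$
By (\ref{large_eq}), $(-1)^m\Td(X)>0$. Since $n=m+1$, this is the last claim.
\end{proof}

\begin{rmk}
Take the compatible structure above, for which the horizontal leaves are holomorphic. The form $V^m$ is then a closed positive current directed by these leaves, and $K\cdot V^m=-b\,m!\,k^m<0$. Thus $X$ is foliated by holomorphic curves along which $c_1$ is positive on average, and every one of them is hyperbolic. This is the situation which bend-and-break excludes on projective manifolds.
\end{rmk}

\begin{rmk}
The proof gives no explicit lower threshold for $n$. The genus $g$ in (\ref{large_eq}) depends on the number of commutators used in Proposition~\ref{flat_prp}, which we do not estimate.
\end{rmk}

\section{Hyperbolicity without a taming form}\label{untamed_sec}

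This section proves Theorem~\ref{untamed_thm}. The diagonal of Section~\ref{inflation_sec} can be made holomorphic with either of its orientations, and the two resulting structures are joined by a path of hyperbolic ones. We place this path over a surface.

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{untamed_thm}}}}]
We use the notation of Section~\ref{inflation_sec}. Choose a smooth path $I_r$, $r\in[0,1]$, of $\beta$-compatible almost complex structures on $B$ from $I_0$ to $I_1$ which is constant near $r=0$. Each $I_r$ is hyperbolic by Lemma~\ref{criteria_lmm}\ref{form_item}.

Let $\tau:B\lra B$ exchange the two factors and define
$$I_{-r}:=-\tau^*I_r,\qquad r\in[0,1].$$
Since $-\tau^*I_0=j\oplus(-j)=I_0$, this extends the path smoothly to $[-1,1]$. Hyperbolicity is preserved by diffeomorphisms and by a change of sign, so every structure in the extended path is hyperbolic. The map $\tau$ fixes $L$ pointwise. Therefore, $L$ is holomorphic for both $I_1$ and $I_{-1}$, with opposite orientations.

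Let $(S,j_S)$ be a Riemann surface of genus at least two. Choose a smooth function $r:S\lra[-1,1]$ and points $s_\pm\in S$ with $r(s_\pm)=\pm1$. On $S\times B$, define
$$J_{(s,x)}:=(j_S)_s\oplus\big(I_{r(s)}\big)_x.$$
The projection to $S$ is pseudoholomorphic and has hyperbolic fibers. By Lemma~\ref{criteria_lmm}\ref{fibration_item}, $J$ is hyperbolic.

The curves $\{s_+\}\times L$ and $\{s_-\}\times L$ are embedded and $J$-holomorphic. With their complex orientations, they represent opposite homology classes. A closed $2$-form cannot have positive integral over both, so no symplectic form tames $J$. This proves the theorem for $n=3$. For larger $n$, take the product with $n-3$ Riemann surfaces of genus at least two.
\end{proof}

\begin{thebibliography}{LSWZ}

\bibitem[Ati]{Ati} M.~F.~Atiyah, \textit{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 73--84.

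\bibitem[Ban]{Ban} V.~Bangert, \textit{Existence of a complex line in tame almost complex tori}, Duke Math. J. \textbf{94} (1998), 29--40.

\bibitem[Bany]{Bany} A.~Banyaga, \textit{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

\bibitem[Cat]{Cat} S.~Cattalani, \textit{Ahlfors currents and symplectic non-hyperbolicity}, arXiv preprint, 2025.

\bibitem[Duv]{Duv} J.~Duval, \textit{Sur le lemme de Brody}, Invent. Math. \textbf{173} (2008), 305--314.

\bibitem[EE]{EE} C.~J.~Earle and J.~Eells, \textit{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. \textbf{3} (1969), 19--43.

\bibitem[Gom]{Gom} R.~E.~Gompf, \textit{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem[Gro91]{Gro91} M.~Gromov, \textit{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

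\bibitem[Gro00]{Gro00} M.~Gromov, \textit{Three remarks on geodesic dynamics and fundamental group}, Enseign. Math. \textbf{46} (2000), 391--402.

\bibitem[Ked]{Ked} J.~K\k{e}dra, \textit{Symplectically hyperbolic manifolds}, Differential Geom. Appl. \textbf{27} (2009), 455--463.

\bibitem[Kod]{Kod} K.~Kodaira, \textit{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem[KM05]{KM05} D.~Kotschick and S.~Morita, \textit{Signatures of foliated surface bundles and the symplectomorphism groups of surfaces}, Topology \textbf{44} (2005), 131--149.

\bibitem[KM07]{KM07} D.~Kotschick and S.~Morita, \textit{Characteristic classes of foliated surface bundles with area-preserving holonomy}, J. Differential Geom. \textbf{75} (2007), 273--302.

\bibitem[LM]{LM} F.~Lalonde and D.~McDuff, \textit{The classification of ruled symplectic $4$-manifolds}, Math. Res. Lett. \textbf{3} (1996), 769--778.

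\bibitem[LR]{LR} T.-J.~Li and Y.~Ruan, \textit{Symplectic birational geometry}, New Perspectives and Challenges in Symplectic Field Theory, CRM Proc. Lecture Notes 49, Amer. Math. Soc., 2009, 307--326.

\bibitem[LSWZ]{LSWZ} Y.~Li, H.~Sun, Z.~Wang, and X.~Zhou, \textit{Disc functionals and rational curves}, arXiv:2611.30833.

\bibitem[Liu]{Liu} A.-K.~Liu, \textit{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. \textbf{3} (1996), 569--585.

\bibitem[LYY]{LYY} Q.~Liu, Y.~Yang, and Z.~You, \textit{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \textit{Introduction to Symplectic Topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem[MM]{MM} Y.~Miyaoka and S.~Mori, \textit{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

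\bibitem[Mor]{Mor} S.~Morita, \textit{Characteristic classes of surface bundles and bounded cohomology}, A F\^ete of Topology, Academic Press, 1988, 233--257.

\bibitem[Ngu]{Ngu} A.~Nguyen, \textit{Entire curves in surface bundles over tori}, arXiv:2611.17783.

\bibitem[OO]{OO} H.~Ohta and K.~Ono, \textit{Notes on symplectic $4$-manifolds with $b_2^+=1$, II}, Internat. J. Math. \textbf{7} (1996), 755--770.

\bibitem[OAI]{OAI} OpenAI, \textit{Canonical ampleness of compact hyperbolic K\"ahler manifolds}, preprint, September 2026.

\bibitem[QT]{QT} X.~Qin and Y.~Tian, \textit{Brody hyperbolicity, canonical ampleness, and subvarieties of general type}, arXiv:2611.41453.

\end{thebibliography}

\end{document}
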